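\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Normalized prime gaps are dense at all scales but one,\\ up to the long gaps bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

A sieve construction found in 2026 \cite{OA1} has raised the lower bound for the largest of the differences
\begin{equation}
d_n=p_{n+1}-p_n
\end{equation}
between consecutive primes. We study here how the values of $d_n$ fill the range below the new bound. For a positive function $f$ let $J_f\subset[0,\infty]$ be the set of limit points of $d_n/f(n)$. Erd\H{o}s \cite{Erd} conjectured that
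\begin{equation}
\label{eq:erdos}
J_f=[0,\infty]
\end{equation}
for $f(n)=\log n$.

For this $f$ the only known individual elements of $J_f$ are $\infty$ (Westzynthius \cite{Wes}) and $0$ (Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}). Banks, Freiberg and Maynard \cite{BFM} showed that among any nine real numbers some two differ by an element of $J_{\log}$. Pintz \cite{Pin2} reduced nine to five and Merikoski \cite{Mer} to four, which gives $J_{\log}$ lower density at least $1/3$. Lin \cite{Lin} raised this to $25/74$. Under the Elliott--Halberstam conjecture, Lau \cite{Lau} recently proved that $J_{\log}=[0,\infty]$.

Normalizations larger than $\log n$ were treated by Pintz \cite{Pin1}. Let $\cF$ be the class of positive functions with
\begin{equation}
\label{eq:class}
f(n)\to\infty,\qquad \max_{n\leqslant n'\leqslant 2n}\left|\frac{f(n')}{f(n)}-1\right|\to0\qquad(n\to\infty),
\end{equation}
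and let $\log_\nu$ be the $\nu$-fold iterated logarithm. Pintz considered increasing $f\in\cF$ up to, and by an unspecified unbounded factor beyond, Rankin's function $\log n\log_2n\log_4n/(\log_3n)^2$. He proved that $J_f$ contains an interval $[0,c_f]$ with $c_f>0$. He also proved that in a sequence of such functions with $f_{i+1}/f_i\to\infty$, at most $98$ members violate \eqref{eq:erdos}. Building on \cite{FGKMT}, Baker and Freiberg \cite{BF} obtained the five-point theorem for regular functions with
\begin{equation}
\label{eq:BF}
f(n)=o\left(\frac{\log n\log_2n\log_4n}{\log_3n}\right).
\end{equation}
Merikoski remarks that his theorem extends to the same functions.

The result of \cite{OA1} is that $d_n\gg R(n)$ infinitely often, where
\begin{equation}
R(x)=\frac{\log x\,(\log_2x)^2\log_4x}{(\log_3x)^2}.
\end{equation}
This exceeds the function in \eqref{eq:BF} by the factor $\log_2x/\log_3x$. Our results hold up to this size.

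\begin{theorem}
\label{th:1}
If $f\in\cF$ and $f(n)=O(R(n))$, then $[0,c_f]\subset J_f$ for some (ineffective) $c_f>0$.
\end{theorem}

The same conclusion for any $f$ with $f/R\to\infty$ would improve the bound of \cite{OA1}. Next we show that, below $R$, the relation \eqref{eq:erdos} can fail at only one order of magnitude.

\begin{theorem}
\label{th:2}
Let $f_1,f_2\in\cF$ both be $o(R(n))$. If $J_{f_1}\ne[0,\infty]$ and $J_{f_2}\ne[0,\infty]$, then $f_1(n)\asymp f_2(n)$.
\end{theorem}

\begin{theorem}
\label{th:3}
Let $f\in\cF$ and $f(n)=o(R(n))$. For any real $\beta_1\leqslant\beta_2\leqslant\beta_3\leqslant\beta_4$, some $\beta_j-\beta_i$ with $i<j$ lies in $J_f$. For every $T>0$ the set $J_f\cap[0,T]$ has measure at least $T/3$.
\end{theorem}

Theorem~\ref{th:2} replaces the $98$ exceptions of \cite{Pin1} by one.

\begin{corollary}
\label{cor:1}
Let $f_1,f_2,\ldots\in\cF$ satisfy $f_i(n)=O(R(n))$ and $f_{i+1}(n)/f_i(n)\to\infty$ for every $i$. Then $J_{f_i}=[0,\infty]$ for all $i$ with at most one exception. Likewise, \eqref{eq:erdos} holds for all but at most one of the functions
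\begin{equation}
\label{eq:family}
(\log n)^a(\log_2n)^b\qquad(0<a<1,\ b\in\mathbb R,\quad\text{or}\quad a=1,\ b<2).
\end{equation}
\end{corollary}

For instance, at least one of the sequences $d_n/\log n$ and $d_n/(\log n\log_2n)$ is dense in $[0,\infty]$. One would like to have \eqref{eq:erdos} with no exception at all. We have not been able to prove this, nor to show that the exceptional order of magnitude, if there is one, differs from $\log n$. Thus the conjecture of Erd\H{o}s itself remains open.

\section{A stronger form of Theorems \ref{th:1}--\ref{th:3}}
\label{sec:2}

All three theorems follow from one statement without a normalizing function. It holds at every large height, and its error term is bounded. Put
\begin{equation}
\cG(N)=\{d_n:\ N<p_n<p_{n+1}\leqslant2N\}.
\end{equation}

\begin{theorem}
\label{th:4}
There are absolute constants $c_0,C>0$ with the following property. If $N$ is sufficiently large and $0\leqslant b_1\leqslant b_2\leqslant b_3\leqslant b_4\leqslant c_0R(N)$, then
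\begin{equation}
|d-(b_j-b_i)|\leqslant C\quad\text{for some } d\in\cG(N)\text{ and some } i<j.
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:2}
For large $N$ and $0<T\leqslant c_0R(N)$, the set $\cG(N)$ has at least $T/(6C)$ elements not exceeding $T+C$. In particular, the gaps between the primes in $(N,2N]$ take $\gg R(N)$ different values.
\end{corollary}

As usual, a finite set of integers is called admissible if it misses a residue class modulo every prime. What we actually prove is the following.

\begin{theorem}
\label{th:5}
There are absolute constants $m\in\mathbb N$ and $c>0$ such that the following holds for all large $N$. Let $\cH\subset[0,cR(N)]$ be admissible and be the union of disjoint blocks $\cH_1,\dots,\cH_4$ with $m$ elements each. Then there are an integer $n$ and elements $h,h'$ of two different blocks such that $n+h$ and $n+h'$ are consecutive primes in $(N,2N]$.
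\end{theorem}

To deduce Theorem~\ref{th:4}, put $k=4m$, $C=k\cdot k!$ and $c_0=c/2$. Each interval $(b_i,b_i+C]$ contains $k$ multiples of $k!$, so we can choose disjoint blocks $\cH_i\subset(b_i,b_i+C]$ consisting of such multiples. Their union is admissible. If $h\in\cH_i$ and $h'\in\cH_j$ with $i<j$, then $|h-h'|$ is within $C$ of $b_j-b_i$.

The plan of combining an Erd\H{o}s--Rankin construction with the Maynard--Tao sieve \cite{May} comes from \cite{BFM,Pin1}, and the use of blocks from \cite{BFM}. In our range the construction leaves $O(\log N)$ unwanted shifts uncovered. We remove them with the weight of \cite{OA1}, in a slightly modified form whose properties are all proved below. Other uses of that weight can be found in \cite{Rad,Sha}. On the scale $\log N$, weights which favour primes in some intervals and suppress them in others occur in \cite{OA2,Lau}.

The expansion of our weight is too long for the usual application of the Bombieri--Vinogradov theorem. We therefore count single primes by Gallagher's theorem, using the positivity of the weight, and we do not count pairs of primes at all. Instead we show that the sum of a Selberg majorant over a block has small variance. This idea is modelled on the treatment of almost all very short intervals in \cite[Chapter 6]{FI} and \cite{Mat}. An estimate for Kloosterman fractions allows the majorant a level slightly above $N^{1/2}$. This is why four blocks suffice, and it takes the place of Chen's sieve in \cite{Mer}.

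\section{Two quoted theorems and the choice of parameters}
\label{sec:3}

The letter $p$ denotes a prime, $\one_{\mathbb P}$ is the indicator function of the primes, $e(t)=e^{2\pi it}$, and $\gamma$ is Euler's constant. The first result is \cite[Theorem 7]{Gal}, in a form contained in \cite[Lemma 4.3]{MV}.

\begin{theo}[Gallagher]
There are absolute constants $c_1,c_2>0$ such that for $\exp(\sqrt{\log X})\leqslant P\leqslant X^{c_1}$
\begin{equation}
\label{eq:gal}
\sum_{\chi}\max_{t\leqslant X}\Bigl|\sum_{p\leqslant t}\chi(p)\log p-\delta_\chi t\Bigr|\ll X\exp\Bigl(-c_2\frac{\log X}{\log P}\Bigr).
\end{equation}
Here $\delta_\chi$ is $1$ for the trivial character and $0$ otherwise. The sum is over all primitive characters of conductor at most $P$, with at most one exception. The exceptional character is real and non-trivial, and its $L$-function has a real zero of the form $1-O(1/\log P)$.
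\end{theo}

The second is \cite[Theorem 2]{DFI}.

\begin{theo}[Duke--Friedlander--Iwaniec]
Let $a\neq0$ be an integer, and let $(x_u)$ and $(y_v)$ be complex sequences supported on $(M_1,2M_1]$ and $(M_2,2M_2]$. For every $\delta>0$,
\begin{equation}
\label{eq:dfi}
\sum_{(u,v)=1}x_uy_v\,e\Bigl(\frac{a\bar u}{v}\Bigr)\ll_\delta\|x\|_2\|y\|_2\,(|a|+M_1M_2)^{3/8}(M_1+M_2)^{11/48+\delta},
\end{equation}
where $u\bar u\equiv1\pmod v$.
\end{theo}

Let $\ve\leqslant\min(10^{-5},c_1/6)$ be a small positive absolute constant, to be fixed at the end of Section~\ref{sec:6}. Put $K=4^{1+2/\ve}$. For $0<\alpha<\ve/2$ let
\begin{equation}
\label{eq:par}
\ell_1=\int_\alpha^{\ve/2}\frac{dt}{t},\quad
\ell_2=\int_\alpha^{\ve/2}\frac{dt}{t^2},\quad
\varrho=\frac{\ell_1^2}{\ell_2},\quad
m=\Bigl\lfloor\frac{\ve^2\ell_2}{10\,\ell_1}\Bigr\rfloor,\quad k=4m.
\end{equation}
As $\alpha\to0$ we have $m\varrho\sim\ve^2\ell_1/10\to\infty$. We fix $\alpha=\alpha(\ve)$ so that
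\begin{equation}
\label{eq:large}
m\varrho\geqslant K/\ve.
\end{equation}
The constant $c=c(\ve)$ is chosen in Lemma~\ref{lem:ER}. From now until the end of Section~\ref{sec:6}, $N\to\infty$ and all estimates are uniform in $\cH$. Implied constants may depend on $\ve$, \emph{except that those in $O(\ve)$ and $O(\sqrt\ve)$ are absolute}.

We use \eqref{eq:gal} with $X=2N$ and $P=N^{6\ve}$. Let $q_0$ be the largest prime factor of the exceptional conductor, and let $q_0=1$ if there is no exceptional character. A real zero belonging to the conductor $q$ has distance $\gg q^{-1/2}(\log q)^{-2}$ from $1$, so the exceptional conductor tends to infinity with $N$. It is squarefree apart from a factor at most $4$, so $q_0$ then tends to infinity as well. Put
\begin{equation}
L=\ve\log N,\qquad U=cR(N),\qquad W=\prod_{p\leqslant L,\ p\neq q_0}p,\qquad B=\frac{e^{-\gamma}\log N}{\log L}.
\end{equation}
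Then
\begin{equation}
\label{eq:sizes}
W\leqslant N^{2\ve},\qquad \frac{\varphi(W)}{W}\log N\sim B,\qquad U\sim\frac c\ve\cdot\frac{L(\log L)^2\log_3L}{(\log_2L)^2}.
\end{equation}

\section{The Erd\H{o}s--Rankin construction}
\label{sec:4}

The conclusion of Theorem~\ref{th:5} is unchanged if $\cH$ is translated. Consider the sum of $1/p$ over the primes dividing $\prod_{h\in\cH}(h+t)$. Its average over the integers $1\leqslant t\leqslant U$ is at most
\[
k\sum_{p\leqslant2U}\frac1p\Bigl(\frac1p+\frac1{\lfloor U\rfloor}\Bigr)\leqslant k.
\]
We may therefore assume that
\begin{equation}
\label{eq:E}
\cH\subset[1,2U],\qquad \sum_{p\in\mathcal E}\frac1p\leqslant k+1,\quad\text{where}\quad \mathcal E=\Bigl\{p:\ p\,\Big|\,q_0\prod_{h\in\cH}h\Bigr\}.
\end{equation}
Note that $|\mathcal E|\ll\log L$.

\begin{lemma}
\label{lem:ER}
If $c$ is small enough, there is an integer $n_0$ such that $(n_0+h,W)=1$ for all $h\in\cH$ and the set
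\[
S=\{s\in[1,2U]\cap\mathbb Z:\ s\notin\cH,\ (n_0+s,W)=1\}
\]
has at most $L/240$ elements.
\end{lemma}

\begin{proof}
Put
\[
w=(\log L)^2,\qquad z=\exp\Bigl(\frac{\log L\log_3L}{5\log_2L}\Bigr).
\]
By \eqref{eq:sizes}, $2U/L\leqslant w$. We take $n_0\equiv0\pmod p$ for the primes $p\notin\mathcal E$ in $[2,w]\cup(z,L]$. For every other $p\mid W$ we choose $n_0$ modulo $p$ independently and uniformly among the classes different from all $-h$, $h\in\cH$. Such classes exist because $\cH$ is admissible. In every case $(n_0+h,W)=1$.

According to the size of its largest prime factor, an element $s$ of $S$ is of one of three types.

(i) All prime factors of $s$ are at most $z$. With $u=\log(2U)/\log z$, the number of such $s\leqslant2U$ is $2Uu^{-(1+o(1))u}$ by the standard estimate for smooth numbers \cite{CEP}. This is $U(\log L)^{-5+o(1)}=o(L)$.

(ii) The largest prime factor lies in $(z,L]$, and hence in $\mathcal E$. There are at most $2U|\mathcal E|/z=o(L)$ such $s$.

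(iii) We have $s=vp$ with $p>L$. Then $v\leqslant w$, so all prime factors of $v$ lie in $\mathcal E$. By \eqref{eq:E}, the number of such $s$ is
\[
\ll\frac{U}{\log L}\prod_{p\in\mathcal E}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac U{\log L}.
\]

Fix $s\notin\cH$ of type (iii). A prime $p\in(w,z]$ not dividing $q_0\prod_h(s-h)$ divides $n_0+s$ with probability at least $1/p$. Only $O(\log L)$ primes are excluded here, and each of them exceeds $w$. Hence $s\in S$ with probability $\ll\log w/\log z$. The expected size of $S$ is therefore
\[
\ll\frac{U\log w}{\log L\log z}+o(L)\ll cL,
\]
with an implied constant independent of $c$. The lemma follows.
\end{proof}

We fix such an $n_0$ and put $\cT=\cH\cup S$. If $n>N$ and $n\equiv n_0\pmod W$, then all primes in $[n+1,n+2U]$ belong to $n+\cT$.

\section{The sieve weights}
\label{sec:5}

Let $\cP$ be the set of primes in $(L,N]$ which divide neither $q_0$ nor a difference of two distinct elements of $\cH$. Since $2U<L^2$, at most $k^2$ primes of $(L,N]$ are left out. Let $\Pi$ be the product of the primes in $\cP$. Let $\cD$ be the set of divisors $r\leqslant N$ of $\Pi$, and let $\cD'$ consist of those $r\in\cD$ which have no prime factor $\leqslant L^4$.

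An integer up to $N$ has $O(L/\log L)$ prime factors exceeding $L$. Thus $\varphi(r)\sim r$ uniformly on $\cD$. The fundamental lemma of the sieve gives, uniformly for $\exp(L^{1/4})\leqslant y\leqslant N$,
\begin{equation}
\label{eq:count}
|\cD\cap[1,y]|\sim\frac{e^{-\gamma}y}{\log L},\qquad |\cD'\cap[1,y]|\sim\frac{e^{-\gamma}y}{4\log L}.
\end{equation}
(The multiples of the omitted primes, and of squares of primes exceeding $L$, number $O(y/L)$.) In particular, for fixed $0<t\leqslant1$,
\begin{equation}
\label{eq:harm}
\sum_{r\in\cD,\ r\leqslant N^t}\frac1{\varphi(r)}\sim tB.
\end{equation}

For $r\in\cD$ define
\begin{equation}
\label{eq:xi}
\xi_r(n)=\prod_{p\mid r}\frac{1-p\one_{p\mid n}}{p-1}=\frac1{\varphi(r)}\sum_{v\mid(r,n)}\mu(v)v.
\end{equation}
Thus $\xi_r(n)=1/\varphi(r)$ if $(r,n)=1$. By a \emph{sieve sum} we mean an expression
\begin{equation}
F(n)=\sum_{\mathbf r}y(\mathbf r)\prod_{t\in\cT}\xi_{r_t}(n+t)
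\end{equation}
with real coefficients, where $r_h\in\cD$ for $h\in\cH$, $r_s\in\cD'$ for $s\in S$, and $\prod_tr_t\leqslant N$. The $r_t$ need not be coprime. To the expression we attach the norm
\begin{equation}
\|F\|^2=\sum_{\mathbf r}\frac{y(\mathbf r)^2}{\prod_t\varphi(r_t)}.
\end{equation}
It is multiplicative on products of sums which involve disjoint sets of shifts $t$. For a function $g$ on $\cD$ we similarly write $\|g\|^2=\sum_rg(r)^2/\varphi(r)$. We call $g$ \emph{regular} if
\begin{equation}
\sum_{p\mid r}\frac{g(r)^2}{\varphi(r)}\ll\frac{\|g\|^2}{p}\qquad(p\in\cP).
\end{equation}
Let $\bM$ denote the mean over $n$ modulo $\Pi$. For $h\in\cH$ let $\bM_h$ denote the mean over those $n$ with $(n+h,\Pi)=1$.

\begin{lemma}
\label{lem:orth}
Every sieve sum satisfies
\begin{equation}
\label{eq:up}
\bM F^2\leqslant(1+o(1))\|F\|^2.
\end{equation}
If $|y(\mathbf r)|\leqslant\prod_tg_t(r_t)$ with functions $g_t$ that are regular uniformly in $t$, then also
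\begin{equation}
\label{eq:low}
\bM F^2\geqslant\|F\|^2-o\Bigl(\prod_t\|g_t\|^2\Bigr).
\end{equation}
If $F$ does not involve the shift $h$, both assertions hold with $\bM_h$ in place of $\bM$.
\end{lemma}

\begin{proof}
For $p\in\cP$ let $\cT_p=\cH$ if $p\leqslant L^4$ and $\cT_p=\cT$ otherwise. When dealing with $\bM_h$, remove $h$ from $\cT_p$. The elements of $\cT_p$ are distinct modulo $p$, and $\nu_p=|\cT_p|$ satisfies
\begin{equation}
\label{eq:nu}
\frac{\nu_p}{p}\ll\frac1L,\qquad\sum_{p\in\cP}\frac{\nu_p^2}{p^2}\ll\frac1{L\log L}.
\end{equation}
The vectors $\omega_p=(\one_{p\mid n+t})_{t\in\cT_p}$ are independent for different $p$. Each unit vector is taken with probability $1/p$ (with probability $1/(p-1)$ in the case of $\bM_h$), and otherwise $\omega_p=0$. We write $\bM$ for either mean.

We compare this law with the law on $\{0,1\}^{\cT_p}$ whose coordinates are independent and equal to $1$ with probability $1/p$. Let $\|\cdot\|_{(p)}$ be the $L^2$ norm of the second law. Regard the $\xi_p(n+t)$ as functions of $\omega_p$. Their products over the subsets of $\cT_p$ form an orthogonal basis for $\|\cdot\|_{(p)}$, and a product of $j$ factors has squared norm $(p-1)^{-j}$. Hence $\|\cdot\|$ is the tensor product of the norms $\|\cdot\|_{(p)}$.

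The density of the first law with respect to the second is $1+O(\nu_p/p)$ at the zero vector and the unit vectors. It vanishes at the other vectors, whose total probability under the second law is at most $\nu_p^2/p^2$. So the density differs from $1$ by $O(\nu_p/p)$ in $\|\cdot\|_{(p)}$. Write a function of $\omega_p$ as $v_0+v$, with $v_0$ constant and $v$ orthogonal to the constants. Then
\[
\bM v^2\leqslant(1+O(\nu_p/p))\|v\|_{(p)}^2,\qquad
2|v_0\,\bM v|\ll\frac{\nu_p}{p}|v_0|\,\|v\|_{(p)}\leqslant\frac{L\nu_p^2}{p^2}v_0^2+\frac{\|v\|_{(p)}^2}{L}.
\]
Consequently
\begin{equation}
\label{eq:local}
\bM(v_0+v)^2\leqslant\Bigl(1+O\Bigl(\frac{L\nu_p^2}{p^2}\Bigr)\Bigr)v_0^2+\Bigl(1+O\Bigl(\frac1L\Bigr)\Bigr)\|v\|_{(p)}^2.
\end{equation}
Inequalities between positive semidefinite forms are preserved by tensor products. The tensor product of the right sides of \eqref{eq:local} is diagonal in the coefficients $y(\mathbf r)$. Each $\mathbf r$ involves $O(L/\log L)$ primes. By \eqref{eq:nu}, the factor multiplying $y(\mathbf r)^2/\prod_t\varphi(r_t)$ is therefore $1+O(1/\log L)$. This proves \eqref{eq:up}.

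Now suppose that $v=\sum_tv_t\xi_p(n+t)$. Its value at the $t$-th unit vector is $(\sum_{t'}v_{t'}-pv_t)/(p-1)$, so
\[
\bM v^2\geqslant\frac1p\Bigl(\frac{p-\nu_p}{p-1}\Bigr)^2\sum_tv_t^2=(1+O(\nu_p/p))\|v\|_{(p)}^2.
\]
For such $v$, then, \eqref{eq:local} also holds as a lower bound. Taking tensor products gives $\bM F_1^2\geqslant(1-o(1))\|F_1\|^2$, where $F_1$ is the part of $F$ with pairwise coprime $r_t$. By regularity and \eqref{eq:nu}, the remaining part satisfies
\[
\|F-F_1\|^2\ll\sum_{p\in\cP}\frac{\nu_p^2}{p^2}\prod_t\|g_t\|^2=o\Bigl(\prod_t\|g_t\|^2\Bigr).
\]
Since $\|F\|\leqslant\prod_t\|g_t\|$, we obtain \eqref{eq:low} from \eqref{eq:up} and the triangle inequality.
\end{proof}

We need three sieve sums. For a sieve sum $F$, let $F_t$ denote the sum obtained by replacing every $\xi_{r_t}(n+t)$ with $1/\varphi(r_t)$.

\medskip
\emph{The first sum} removes the shifts in $S$, as in \cite{OA1}. Let $\cD^*$ be the set of $r\in\cD'$ with $L^{1/4}<\log r\leqslant L^{1/2}$. By \eqref{eq:count},
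\[
\sigma:=\sum_{r\in\cD^*}\frac1{\varphi(r)\log r}\longrightarrow\frac{e^{-\gamma}}{16}>\frac1{30}.
\]
Put $a(1)=1$, $a(r)=-1/(\sigma\log r)$ for $r\in\cD^*$, and $a(r)=0$ otherwise. Then
\begin{equation}
\label{eq:zero}
|a(r)|\leqslant1,\qquad\sum_r\frac{a(r)}{\varphi(r)}=0,\qquad Q:=\|a\|^2\geqslant1.
\end{equation}
The function $|a|$ is regular, since $a(r)^2\ll L^{-1/2}$ and $\log r\leqslant L^{1/2}$ on $\cD^*$. Define
\begin{equation}
A(n)=\sum_{\prod r_s\leqslant N^\ve}\ \prod_{s\in S}a(r_s)\xi_{r_s}(n+s).
\end{equation}

\emph{The second sum} is of Maynard--Tao type. Let $u(r)=\log N/\log r$ for $r\in\cD$ with $N^\alpha<r\leqslant N^{\ve/2}$, and $u(r)=0$ otherwise. By \eqref{eq:harm}, $u$ is regular and
\begin{equation}
\label{eq:I}
I_1:=\sum_r\frac{u(r)}{\varphi(r)}\sim\ell_1B,\qquad I_2:=\|u\|^2\sim\ell_2B,\qquad I:=\frac{I_1^2}{I_2}\sim\varrho B.
\end{equation}
Define
\begin{equation}
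V(n)=\sum_{\prod r_h\leqslant N^\ve}\ \prod_{h\in\cH}u(r_h)\xi_{r_h}(n+h).
\end{equation}
Call an integer \emph{rough} if it has no prime factor $p\in\cP$ with $p\leqslant N^\ve$. Then $A(n)=A_s(n)$ if $n+s$ is rough, and $V(n)=V_h(n)$ if $n+h$ is rough. If both $n+h$ and $n+h'$ are rough, then $V(n)=V_{hh'}(n)$, where $V_{hh'}=(V_h)_{h'}$.

\begin{lemma}
\label{lem:norms}
For $s\in S$ and distinct $h,h'\in\cH$ we have
\begin{gather}
\label{eq:A}
(1-o(1))Q^{|S|}\leqslant\|A\|^2\leqslant Q^{|S|},\qquad\|A_s\|^2\leqslant e^{-\sqrt L/4}Q^{|S|},\\
\label{eq:V}
\|V\|^2\leqslant I_2^k,\qquad(1-\ve)I\,I_2^k\leqslant\|V_h\|^2\leqslant I\,I_2^k,\qquad\|V_{hh'}\|^2\leqslant I^2I_2^k.
\end{gather}
\end{lemma}

\begin{proof}
Choose the $r_s$ independently, with probabilities $a(r)^2/(Q\varphi(r))$. Then $\log r_s\leqslant\sqrt L$, and $\log r_s$ has mean $1/(Q\sigma)\leqslant30$. Since $e^t\leqslant1+2t$ on $[0,1]$, the mean of $\exp(L^{-1/2}\sum_s\log r_s)$ is at most $\exp(60|S|/\sqrt L)\leqslant e^{\sqrt L/4}$. Hence
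\begin{equation}
\label{eq:tail}
\prod_sr_s>e^{L/2}=N^{\ve/2}\quad\text{has probability at most } e^{-\sqrt L/4},
\end{equation}
and the same is true if one $s$ is omitted. This gives the estimate for $\|A\|$. The coefficients of $A_s$ are
\[
\prod_{s'\neq s}a(r_{s'})\sum_{r\leqslant N^\ve/\prod_{s'\neq s}r_{s'}}\frac{a(r)}{\varphi(r)}.
\]
The inner sum lies in $[0,1]$. By \eqref{eq:zero} it vanishes if $\prod_{s'\neq s}r_{s'}\leqslant N^{\ve/2}$. So \eqref{eq:tail} gives the estimate for $\|A_s\|$ too.

The upper bounds in \eqref{eq:V} follow by dropping the condition $\prod r_h\leqslant N^\ve$, since $u\geqslant0$. For the lower bound, choose the $r_{h'}$, $h'\neq h$, independently with probabilities $u(r)^2/(I_2\varphi(r))$. By \eqref{eq:par}, the mean of $\sum_{h'}\log r_{h'}/\log N$ is $(k-1)I_1/I_2\leqslant\ve^2/2$. Thus $\prod r_{h'}\leqslant N^{\ve/2}$ with probability at least $1-\ve$. In that event the coefficient of $V_h$ equals $I_1\prod u(r_{h'})$.
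\end{proof}

\emph{The third sum} is Selberg's. Put
\begin{equation}
\vartheta=0.252,\quad D=N^\vartheta,\quad G=\sum_{\substack{r\in\cD\\ r\leqslant D}}\frac1{\varphi(r)}\sim\vartheta B,\quad\Theta(n)=\frac1G\sum_{\substack{r\in\cD\\ r\leqslant D}}\xi_r(n).
\end{equation}
Its coefficient function is regular by \eqref{eq:harm}, and $\|\Theta\|^2=1/G$. We have $\Theta(n)=1$ at primes $n>N$. By \eqref{eq:xi},
\begin{equation}
\label{eq:lambda}
\Theta(n)=\sum_{v\mid n,\ v\in\cD,\ v\leqslant D}\lambda_v\qquad\text{with}\quad|\lambda_v|\leqslant\frac v{\varphi(v)}\leqslant2.
\end{equation}
In particular $\Theta(n)^2\leqslant K$ for rough $n\leqslant2N$. For $p\in\cP$, $p\leqslant N^\ve$, we have $\xi_p(n)=-1$ when $p\mid n$, and so
\[
\Theta^{(p)}(n):=\one_{p\mid n}\Theta(n)=\frac{1-(p-1)\xi_p(n)}{pG}\sum_{\substack{r\in\cD,\ p\nmid r\\ D/p<r\leqslant D}}\xi_r(n).
\]
Using this expression and \eqref{eq:count}, we find
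\begin{equation}
\label{eq:small}
\sum_{\substack{p\in\cP\\ p\leqslant N^\ve}}\|\Theta^{(p)}\|^2\leqslant\sum_{p\leqslant N^\ve}\frac1{pG^2}\cdot\frac{2B\log p}{\log N}\leqslant\frac{9\ve}{G}.
\end{equation}

\section{Proof of Theorem \ref{th:5}}
\label{sec:6}

Fix a smooth function $\psi\geqslant0$ supported in $[1.1,1.9]$ with $\int\psi=1$, and write
\begin{equation}
\langle\Phi\rangle=\frac WN\sum_{n\equiv n_0\ (\mathrm{mod}\ W)}\psi\Bigl(\frac nN\Bigr)\Phi(n).
\end{equation}
Suppose that $\Phi$ is a linear combination of indicator functions of residue classes to moduli dividing $\Pi$. Call the sum of the absolute values of the coefficients its \emph{length}. Since $(W,\Pi)=1$,
\begin{equation}
\label{eq:transfer}
\langle\Phi\rangle=\bM\Phi+O\bigl(N^{2\ve-1}\cdot\mathrm{length}(\Phi)\bigr).
\end{equation}

Length is submultiplicative. By \eqref{eq:xi}, each product $\prod_t\xi_{r_t}(n+t)$ in a sieve sum has length at most $2$. At most $r$ tuples $\mathbf r$ have a given product $r$, because every prime factor of $r$ exceeds $|\cT|$. Hence $A$, $A_s$, $V$, $V_h$ and $V_{hh'}$ have length $\ll N^{2\ve}$ and moduli at most $N^\ve$. It follows that
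\begin{equation}
\label{eq:length}
\begin{gathered}
(AV)^2,\ (A_sV)^2,\ (AV_h)^2,\ (AV_{hh'})^2\\
\text{have length}\ll N^{8\ve}\text{ and moduli at most } N^{4\ve}.
\end{gathered}
\end{equation}
By \eqref{eq:lambda}, $\Theta^2$ has length $\ll N^{0.504}$. So \eqref{eq:transfer} can accommodate one factor $\Theta^2$ but not two. For two factors we use the next lemma.

\begin{lemma}
\label{lem:kloost}
Let $h,h'\in\cH$ be distinct, let $q\leqslant N^{6\ve}$ be squarefree, and let $b$ be an integer. Let $\mathfrak m$ be the mean value of the periodic function
\[
\Phi(n)=\one_{n\equiv b\ (\mathrm{mod}\ q)}\,\Theta(n+h)^2\Theta(n+h')^2.
\]
Then $\sum_n\psi(n/N)\Phi(n)=\mathfrak mN+O(q^3N^{0.998})$.
\end{lemma}

\begin{proof}
Square \eqref{eq:lambda} and split off from each divisor its common factor with $q$. For $n\equiv b\pmod q$ this gives
\[
\Theta(n+h)^2=\sum_{v_1\mid n+h}\kappa_1(v_1),\qquad\Theta(n+h')^2=\sum_{v_2\mid n+h'}\kappa_2(v_2).
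\]
Here $\kappa_i(v)\ll N^{o(1)}$ does not depend on $n$ and is supported on $v\in\cD$ with $v\leqslant D^2$ and $(v,q)=1$. No prime of $\cP$ divides $h-h'$, so only coprime $v_1,v_2$ contribute to the product.

Put $\psi_1(t)=\psi(t-h/N)$. Poisson summation in the variable $n+h$ shows that the pair $v_1,v_2$ contributes $\kappa_1(v_1)\kappa_2(v_2)$ times
\begin{equation}
\label{eq:poisson}
\frac N{qv_1v_2}\sum_{j\in\mathbb Z}\widehat\psi_1\Bigl(\frac{jN}{qv_1v_2}\Bigr)\,
e\Bigl(\frac{j(b+h)\overline{v_1v_2}}q\Bigr)\,e\Bigl(\frac{j(h-h')\overline{qv_1}}{v_2}\Bigr).
\end{equation}
The terms with $j=0$ add up to $\mathfrak mN$. Those with $|j|>N^{1/2}$ contribute $O(1)$ in total, because $qv_1v_2\leqslant N^{1.01}$ and $\widehat\psi_1$ decays rapidly.

Let $0<|j|\leqslant N^{1/2}$. The functions $y\mapsto e^y\widehat\psi_1(\pm e^y)$ are Schwartz functions, uniformly in $h$ and $N$. By Fourier inversion,
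\[
\frac N{qv_1v_2}\widehat\psi_1\Bigl(\frac{jN}{qv_1v_2}\Bigr)=\frac1{|j|}\int_{\mathbb R}\psi_\pm(\tau)\Bigl(\frac{|j|N}{qv_1v_2}\Bigr)^{i\tau}d\tau,\qquad\int_{\mathbb R}|\psi_\pm|\ll1,
\]
where $\pm$ is the sign of $j$. This separates $v_1$ and $v_2$. We split both variables into dyadic ranges and into residue classes modulo $q$, which makes the first exponential in \eqref{eq:poisson} constant. To each of the resulting $O(q^2\log^2N)$ sums we apply \eqref{eq:dfi} with the variables $qv_1$ and $v_2$. As $0<|j(h-h')|\leqslant D^4$, each sum is
\[
\ll N^{o(1)}D^2(qD^4)^{3/8}(qD^2)^{11/48}\leqslant qN^{o(1)}D^{95/24}=qN^{0.9975+o(1)}.
\]
Summing over $j$ with the weights $1/|j|$ completes the proof.
\end{proof}

Put $Z=Q^{|S|}I_2^k\geqslant1$, and define the positive linear functional
\begin{equation}
\bE\,\Phi=Z^{-1}\langle A^2V^2\Phi\rangle.
\end{equation}
For $h\in\cH$ let $Y_h(n)=\Theta(n+h)^2$ if $n+h$ is rough, and $Y_h(n)=0$ otherwise. Whenever $\psi(n/N)\neq0$ we have
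\begin{equation}
\label{eq:major}
\one_{\mathbb P}(n+h)\leqslant Y_h(n)\leqslant K.
\end{equation}

\begin{lemma}
\label{lem:moments}
For distinct $h,h'\in\cH$ and large $N$,
\begin{gather}
\label{eq:m0}
\bE\,1\leqslant1+o(1),\qquad\sum_{s\in S}\bE\,\one_{\mathbb P}(n+s)=o(1),\\
\label{eq:m1}
\bE\,Y_h=(1+O(\ve))\varrho/\vartheta,\\
\label{eq:m2}
\bE\,Y_hY_{h'}\leqslant(1+o(1))(\varrho/\vartheta)^2,\\
\label{eq:mp}
\bE\,\one_{\mathbb P}(n+h)=(1+O(\ve))\varrho.
\end{gather}
\end{lemma}

\begin{proof}
We have $A^2\one_{\mathbb P}(n+s)\leqslant A_s^2$. By \eqref{eq:transfer}, \eqref{eq:length}, \eqref{eq:up} and Lemma~\ref{lem:norms},
\[
\bE\,1\leqslant1+o(1),\qquad\bE\,\one_{\mathbb P}(n+s)\ll e^{-\sqrt L/4}+N^{10\ve-1}.
\]
Since $|S|\leqslant L$, this proves \eqref{eq:m0}.

Next, $V^2Y_h=V_h^2Y_h$. Hence, with $\Theta$ and $\Theta^{(p)}$ evaluated at $n+h$,
\[
(AV_h\Theta)^2-\sum_{\substack{p\in\cP\\ p\leqslant N^\ve}}(AV_h\Theta^{(p)})^2\leqslant A^2V^2Y_h\leqslant(AV_h\Theta)^2.
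\]
We apply \eqref{eq:transfer} to both outer expressions, with an error $O(N^{11\ve-0.496})$. The coefficients of $AV_h\Theta$ are bounded by a product of regular functions whose squared norms have product $ZI/G$. So Lemmas \ref{lem:orth} and \ref{lem:norms} give
\[
\bM(AV_h\Theta)^2=(1+O(\ve))ZI/G.
\]
By \eqref{eq:up} and \eqref{eq:small}, the sum over $p$ has mean at most $10\ve ZI/G$. Since $I/G\to\varrho/\vartheta$, we obtain \eqref{eq:m1}.

Similarly,
\[
A^2V^2Y_hY_{h'}\leqslant F^2,\qquad F(n)=A(n)V_{hh'}(n)\Theta(n+h)\Theta(n+h').
\]
Expand $(AV_{hh'})^2$ into residue classes, intersect each with $n_0$ modulo $W$, and apply Lemma~\ref{lem:kloost}. By \eqref{eq:length},
\[
\langle F^2\rangle=\bM F^2+O(N^{28\ve-0.002})=\bM F^2+o(1).
\]
Now $F$ is a sieve sum with $\|F\|^2\leqslant ZI^2/G^2$, so \eqref{eq:m2} follows from \eqref{eq:up}.

For \eqref{eq:mp} we may again replace $V$ by $V_h$. Consider the non-negative function
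\[
\Phi(v)=\one_{v\equiv n_0+h\ (\mathrm{mod}\ W)}\,A(v-h)^2V_h(v-h)^2
\]
on the reduced classes modulo $W\Pi$, and expand it in characters as $\Phi=\sum_\chi\widehat\Phi(\chi)\chi$. Positivity gives
\[
|\widehat\Phi(\chi)|\leqslant\widehat\Phi(\chi_0)=\frac{\bM_h(AV_h)^2}{\varphi(W)}=(1+O(\ve))\frac{ZI}{\varphi(W)},
\]
where the last step uses Lemmas \ref{lem:orth} and \ref{lem:norms}. By \eqref{eq:length}, only characters of conductor at most $N^{6\ve}$ occur. None of them is induced by the exceptional character, since $q_0\nmid W\Pi$ when that character exists. All primes exceeding $N$ are coprime to $W\Pi$. Therefore \eqref{eq:gal} and partial summation yield
\[
\sum_p\psi\Bigl(\frac{p-h}N\Bigr)\Phi(p)\log p=(1+O(\ve))N\widehat\Phi(\chi_0),
\]
because $e^{-c_2/(6\ve)}=O(\ve)$. The terms are non-negative and $\log p\sim\log N$. By \eqref{eq:sizes} we get $\bE\,\one_{\mathbb P}(n+h)=(1+O(\ve))I/B$, and \eqref{eq:mp} follows from \eqref{eq:I}.
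\end{proof}

We can now prove Theorem~\ref{th:5}. Fix a block $\cH_i$ and put
\[
X_i(n)=\sum_{h\in\cH_i}\one_{\mathbb P}(n+h),\qquad Y=\sum_{h\in\cH_i}Y_h,\qquad y_0=\frac{m\varrho}{\vartheta}.
\]
By \eqref{eq:m1}, $\bE\,Y=(1+O(\ve))y_0$. By \eqref{eq:m2}, \eqref{eq:major} and \eqref{eq:large},
\[
\bE\,Y^2\leqslant(1+o(1))y_0^2+K\,\bE\,Y\leqslant(1+O(\ve))y_0^2.
\]
Together with $\bE\,1\leqslant1+o(1)$, this shows that $\bE(Y-y_0)^2=O(\ve)y_0^2$. Since $X_i\leqslant Y\one_{X_i>0}$, the estimate \eqref{eq:mp} and the Cauchy--Schwarz inequality give
\[
(1+O(\ve))\vartheta y_0=\bE\,X_i\leqslant y_0\,\bE\,\one_{X_i>0}+\bE\,|Y-y_0|\leqslant y_0\bigl(\bE\,\one_{X_i>0}+O(\sqrt\ve)\bigr).
\]
The constants here are absolute. We fix $\ve$ so small that this implies
\begin{equation}
\label{eq:quarter}
\bE\,\one_{X_i>0}\geqslant0.251\qquad(i=1,2,3,4).
\end{equation}
By \eqref{eq:m0} and \eqref{eq:quarter},
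\[
\bE\Bigl(\sum_{i=1}^4\one_{X_i>0}-1-3\sum_{s\in S}\one_{\mathbb P}(n+s)\Bigr)\geqslant0.004-o(1)>0.
\]
Hence there is an $n\in[1.1N,1.9N]$ with $n\equiv n_0\pmod W$ such that $n+S$ contains no prime, while at least two of the sets $n+\cH_i$ do. All primes of $[n+1,n+2U]$ then lie in $n+\cH$. When they are listed in increasing order, some two neighbours come from different blocks. This proves Theorem~\ref{th:5}, and with it Theorem~\ref{th:4}. \qed

\section{Proofs of Theorems \ref{th:1}--\ref{th:3} and Corollaries \ref{cor:1}--\ref{cor:2}}
\label{sec:7}

For $f\in\cF$ put $f^*(N)=f(\pi(N))$. By \eqref{eq:class}, $f(n)\sim f^*(N)$ uniformly for $N<p_n\leqslant2N$. Also $R(\pi(N))\sim R(N)$.

\begin{lemma}
\label{lem:holes}
Let $f\in\cF$ and $\beta\in(0,\infty)\setminus J_f$, and suppose that $2\beta f^*(N)\leqslant c_0R(N)$ for large $N$. Then there is an $\eta>0$ such that for every $g\in\cF$ and every $\beta'\in(0,\infty)\setminus J_g$,
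\[
\beta'g^*(N)>\eta f^*(N)\quad\text{for all large } N.
\]
\end{lemma}

\begin{proof}
Put $b=\beta f^*(N)$ and $b'=\beta'g^*(N)$. Since $\beta\notin J_f$, there is an $\eta\in(0,\beta)$ such that $b$ has distance at least $2\eta f^*(N)$ from $\cG(N)$ for all large $N$. In the same way, the distance of $b'$ from $\cG(N)$ tends to infinity.

Suppose that $b'\leqslant\eta f^*(N)$ for some large $N$. We apply Theorem~\ref{th:4} to the points
\begin{equation}
0\leqslant b'\leqslant b\leqslant b+b'.
\end{equation}
Their differences are $b'$, $b-b'$, $b$ and $b+b'$. The last three have distance at least $\eta f^*(N)$ from $\cG(N)$. So all four have distance greater than $C$ from $\cG(N)$, a contradiction.
\end{proof}

To prove Theorem~\ref{th:1}, choose $\beta_0>0$ with $2\beta_0f^*(N)\leqslant c_0R(N)$ for large $N$. Either $(0,\beta_0]\subset J_f$, or some $\beta\in(0,\beta_0]$ is missing from $J_f$. In the second case Lemma~\ref{lem:holes} with $g=f$ shows that $(0,\eta]\subset J_f$. In both cases $0\in J_f$, because $J_f$ is closed. \qed

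For Theorem~\ref{th:2}, note first that $0,\infty\in J_f$ whenever $f\in\cF$ is $o(R(n))$. This follows from Theorem~\ref{th:4} with $b_i=0$ and with $b_i=ic_0R(N)/4$. Thus each of $J_{f_1}$ and $J_{f_2}$ misses a point of $(0,\infty)$. Lemma~\ref{lem:holes} gives $f_2^*\gg f_1^*$ and $f_1^*\gg f_2^*$. As $\pi(N)$ takes every positive integer value, $f_1\asymp f_2$. \qed

In Corollary~\ref{cor:1} we have $f_i=o(f_{i+1})$, so $f_i=o(R)$, and no two $f_i$ have the same order of magnitude. The functions \eqref{eq:family} also lie in $\cF$, are $o(R)$ and have distinct orders of magnitude. Both assertions therefore follow from Theorem~\ref{th:2}. \qed

For the first assertion of Theorem~\ref{th:3}, apply Theorem~\ref{th:4} with $b_i=(\beta_i-\beta_1)f^*(N)$. Some pair $i<j$ occurs for arbitrarily large $N$, and then $\beta_j-\beta_i\in J_f$. The second assertion follows from a result of Merikoski \cite[Proposition 4]{Mer}: if a measurable set $\mathcal B\subset[0,\infty)$ contains some $\beta_j-\beta_i$, $i<j$, for every choice of $\beta_1\leqslant\dots\leqslant\beta_4$, then $\mathcal B\cap[0,T]$ has measure at least $T/3$ for all $T>0$. \qed

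Finally, let $\mathcal B$ be the set of $t\geqslant0$ which either exceed $c_0R(N)$ or lie within $C$ of $\cG(N)$. By Theorem~\ref{th:4}, the same proposition applies to $\mathcal B$. For $T\leqslant c_0R(N)$, the set $\mathcal B\cap[0,T]$ is covered by the intervals $[d-C,d+C]$ with $d\in\cG(N)$, $d\leqslant T+C$. So there are at least $T/(6C)$ such $d$, which proves Corollary~\ref{cor:2}. \qed

\begin{thebibliography}{99}

\bibitem{BF} R. Baker and T. Freiberg, Limit points and long gaps between primes, \emph{Q. J. Math.} {\bf 67} (2016), 233--260.

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, On limit points of the sequence of normalized prime gaps, \emph{Proc. London Math. Soc.} {\bf 113} (2016), 515--539.

\bibitem{CEP} E. R. Canfield, P. Erd\H{o}s and C. Pomerance, On a problem of Oppenheim concerning ``factorisatio numerorum'', \emph{J. Number Theory} {\bf 17} (1983), 1--28.

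\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Bilinear forms with Kloosterman fractions, \emph{Invent. Math.} {\bf 128} (1997), 23--43.

\bibitem{Erd} P. Erd\H{o}s, Some problems on the distribution of prime numbers, \emph{Teoria dei Numeri}, C.I.M.E., Varenna, 1955.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, Long gaps between primes, \emph{J. Amer. Math. Soc.} {\bf 31} (2018), 65--105.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem{Gal} P. X. Gallagher, A large sieve density estimate near $\sigma=1$, \emph{Invent. Math.} {\bf 11} (1970), 329--339.

\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, Primes in tuples I, \emph{Ann. of Math.} {\bf 170} (2009), 819--862.

\bibitem{Lau} C. F. Lau, Limit points of normalised prime gaps under the Elliott--Halberstam conjecture, arXiv:2612.45187.

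\bibitem{Lin} Lin, Limit points of normalised prime gaps: the constant $25/74$, Lean formalisation, 2026, \texttt{github.com/CoolRmal/erdos5-limit-points} (as reported in \cite{Lau}).

\bibitem{Mat} K. Matom\"aki, Almost primes in almost all very short intervals, \emph{J. London Math. Soc.} {\bf 106} (2022), 1061--1097.

\bibitem{May} J. Maynard, Small gaps between primes, \emph{Ann. of Math.} {\bf 181} (2015), 383--413.

\bibitem{Mer} J. Merikoski, Limit points of normalized prime gaps, \emph{J. London Math. Soc.} {\bf 102} (2020), 99--124; arXiv:1811.03008.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, The exceptional set in Goldbach's problem, \emph{Acta Arith.} {\bf 27} (1975), 353--370.

\bibitem{OA1} OpenAI, Improved long gaps between primes, preprint, 2026.

\bibitem{OA2} OpenAI, Positive lower density of large prime gaps, preprint, 2026.

\bibitem{Pin1} J. Pintz, On the distribution of gaps between consecutive primes, arXiv:1407.2213.

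\bibitem{Pin2} J. Pintz, A note on the distribution of normalized prime gaps, \emph{Acta Arith.} {\bf 184} (2018), 413--418.

\bibitem{Rad} A. Radomskii, Additive complements to the primes and large gaps between Romanoff numbers, arXiv:2610.14127.

\bibitem{Sha} L. M. Shatunov, On a lower bound for the least prime in an arithmetic progression, arXiv:2612.17770.

\bibitem{Wes} E. Westzynthius, \"Uber die Verteilung der Zahlen, die zu den $n$ ersten Primzahlen teilerfremd sind, \emph{Comment. Phys.-Math. Helsingfors} {\bf 5} (1931), 1--37.

\end{thebibliography}

\end{document}
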